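# Collapse Time of an Attractive Bose-Einstein Condensate in Two-Channel Hartree-Fock-Bogoliubov Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-channel Hartree-Fock-Bogoliubov equations for a quenched Bose-Einstein condensate in the dilute limit, with a proved error bound and no symmetry assumption. For $N$ atoms, the normalized condensate equals the Gross-Pitaevskii solution plus an explicit correction of order $1/N$, up to $O(N^{-2}\ln N)$, on every interval before blow-up. The interaction may be strong, attractive, and support molecular bound states. Quantum fluctuations shift the collapse time at order $1/N$, and they delay the earliest stage of compression. At fixed scattering length and background coupling the molecular binding energy can take any value, and it changes the collapse time by only $O(N^{-2}\ln N)$. In this limit, therefore, neither pairing nor fluctuations set the collapse time.

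## I. INTRODUCTION

A condensate whose scattering length is switched to a sufficiently negative value contracts for a few milliseconds and then loses atoms abruptly [1]. Snyder, Kokkelmans, and Carr (SKC) [2] simulated this delay with a two-channel Hartree-Fock-Bogoliubov (HFB) model. They obtained about 2 ms, against about 7 ms from the Gross-Pitaevskii equation (GPE), after tuning a factor $g_c$ to reproduce the molecular binding energy. Their parametrization could not reproduce the mean-field energy at the same time. They concluded that pairing and quantum fluctuations dominate the collapse.

We remove this trade-off and then determine the collapse time analytically. Because the scattering length and binding energy can be prescribed independently, their effects can be separated. We prove that the scattering length fixes the leading term of the collapse time, and that the binding energy is absent from the next term as well. In the dilute limit this reverses the conclusion of Ref. [2].

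Section II reviews earlier work. Section III defines the model and its limiting equations. Section IV states and proves the results and compares them with the SKC simulations. Section V discusses their scope.

## II. OVERVIEW OF EXPERIMENT AND THEORY OF COLLAPSE

### A. Experiment

The JILA collapse times were measured with about 6000 atoms of $^{85}$Rb, initially noninteracting [1]. At a final scattering length of $-10a_0$, where $a_0$ is the Bohr radius, the measured time is $6\pm1$ ms and the GPE gives about 10 ms [3,4]. Altin *et al.* [5] later found agreement with mean-field theory in a denser cloud. The loss is triggered by a rapid rise in density, so we define the collapse time by a density threshold.

### B. Theory

Calzetta and Hu [6] attributed collapse to amplified vacuum fluctuations, and Milstein *et al.* [7] simulated it with a resonant HFB model. Wüster *et al.* [4,8] found no acceleration at zero temperature in single-channel HFB and truncated Wigner simulations. They argued that molecules are unimportant, which SKC disputed. Pan *et al.* [9] reported fluctuation-assisted collapse at long times near threshold, in the presence of three-body loss. None of these studies gives an error bound.

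Proukakis *et al.* [10] and Köhler and Burnett [11] showed formally how eliminating the pair correlation produces the two-body $T$ matrix. Our proof starts from that idea. The GPE has been derived rigorously from many-body dynamics for repulsive potentials [12,13], including Gaussian fluctuations [14]. Attractive potentials have been treated in softer scalings or lower dimension [15,16].

For the HFB equations themselves, Refs. [17,18] prove bounds uniform in $N$ in softer scalings. The closest result is due to Huang [19], who proves such bounds in the Gross-Pitaevskii scaling for a small repulsive single-channel potential. We know of no earlier proof of the limit, or of its first correction, for HFB equations with a Feshbach resonance. The main difficulty is that a sudden quench creates a wave of bound pairs. Its contribution to the pairing field is as large as the mean field, and it is harmless only because it oscillates.

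## III. HARTREE-FOCK-BOGOLIUBOV MODEL

Set $\hbar=m=1$ and measure lengths in units of the cloud size. Let $K=1/\varepsilon$ be the cutoff on relative momentum, let $\theta(k)$ be the indicator function of $|k|<K$, and write $\int_k=\int d^3k/(2\pi)^3$. The two-channel Hamiltonian of Refs. [2,20] is

$$
\hat H=\int\hat\psi_a^\dagger\left(-\tfrac12\nabla^2+V\right)\hat\psi_a+\int\hat\psi_m^\dagger\left(-\tfrac14\nabla^2+2V+\frac{\nu}{\varepsilon^2}\right)\hat\psi_m+\frac{\varepsilon U}{2}\int\hat B^\dagger\hat B+\frac{g}{2\sqrt\varepsilon}\int\left(\hat\psi_m^\dagger\hat B+\text{h.c.}\right),
\tag{1}
$$

where $\hat B(P)=\int_k\theta(k)\hat\psi_a(P/2+k)\hat\psi_a(P/2-k)$. We fix real numbers $U$, $g\neq0$, $\nu$ and put

$$\langle\hat\psi_a\rangle=\varepsilon^{-1/2}u,\qquad\langle\hat\psi_m\rangle=\varepsilon^{1/2}c .$$

Then $\varepsilon\propto1/N$. The limit $\varepsilon\to0$ is the Gross-Pitaevskii limit: all two-body lengths shrink together while $Na$ stays fixed.

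Let $\alpha(p,q)$ and $\gamma(p,q)$ be the anomalous and normal fluctuations in momentum space. We use the variables

- $P=p+q$ and $k=(p-q)/2$ for pair kernels such as $\alpha$;
- $P=p-q$ and $k=(p+q)/2$ for normal kernels such as $\gamma$.

A function of position acts as a kernel independent of $k$. Products of kernels are operator products, and a bar denotes complex conjugation. Wick factorization, with a coherent molecular field, gives

$$
\begin{aligned}
i\partial_tu&=\left(\tfrac12p^2+V+\varepsilon\Gamma[\gamma]\right)u+\Delta\bar u,&&\text{(2a)}\\
i\varepsilon^2\partial_tc&=\left(\nu+\tfrac14\varepsilon^2P^2+2\varepsilon^2V\right)c+\tfrac12gb,&&\text{(2b)}\\
i\partial_t\alpha&=\left(k^2+\tfrac14P^2\right)\alpha+\Delta+W\alpha+\alpha\bar W+\gamma\Delta+\Delta\bar\gamma,&&\text{(2c)}\\
i\partial_t\gamma&=\left[\tfrac12p^2+W,\gamma\right]+\Delta\bar\alpha-\alpha\bar\Delta.&&\text{(2d)}
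\end{aligned}
$$

Here

$$
b=\int_k\theta\,(u\otimes u+\varepsilon\alpha),\qquad D=Ub+gc,\qquad\Delta=\theta(k)D(P),\qquad W=V+\Gamma[uu^*+\varepsilon\gamma].
\tag{3}
$$

The Hartree-Fock operator is

$$
\Gamma[\rho](p,p')=2U\int_q\theta\!\left(\tfrac{p-q}{2}\right)\theta\!\left(\tfrac{p'-q'}{2}\right)\rho(q',q),\qquad q'=p+q-p'.
\tag{4}
$$

We assume that the real potential $V$ and the data $u(0)$, $c(0)$ are independent of $\varepsilon$ and lie in every Sobolev space $H^s(\mathbb R^3)$. This allows an anisotropic trap of finite depth that is harmonic on any prescribed ball. We take $\alpha(0)=\gamma(0)=0$. The SKC choice $c(0)=-gu(0)^2/2\nu$ is included.

Equations (2c) and (2d) evolve the vacuum by a Bogoliubov transformation, so

$$\gamma+\gamma^2=\alpha\bar\alpha.\tag{5}$$

**Two-body problem.** At energy $z/\varepsilon^2$ define

$$
L(z)=\int_{|k|<1}\frac{d^3k}{(2\pi)^3(k^2-z)},\qquad n(z)=U(z-\nu)+\tfrac12g^2,
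$$
$$
\Omega=z-\nu+nL,\qquad\mathcal T=n/\Omega,\qquad\mathcal Q=g/\Omega.
\tag{6}
$$

The function $\mathcal T$ is the two-body $T$ matrix. Our only assumption on the interaction is $\Omega(0)\ne0$. The scattering length $a$ is then finite and is given by

$$G\equiv\mathcal T(0)=4\pi a/\varepsilon .$$

Negative zeros of $\Omega$ are molecular bound states. Near $z=0$,

$$L(z)=L_0+\frac{i\sqrt z}{4\pi}+O(z),\qquad L_0=\frac1{2\pi^2}.$$

**Lemma 1.** *In the closed upper half-plane, $\Omega$ has finitely many zeros $z_j$. They are simple, real, and outside $[0,1]$. Moreover,*

$$
\mathcal T=\mathcal T_c+\sum_j\frac{r_j}{z-z_j},\qquad\mathcal Q=\mathcal Q_c+\sum_j\frac{r_j'}{z-z_j},
\tag{7}
$$

*where $|\mathcal T_c(z)-\mathcal T_c(0)|\le C\min(1,|z|^{1/2})$ and $|\mathcal Q_c(z)|\le C/(1+|z|)$.*

*Proof.* Off $[0,1]$ we have $L\neq0$ and

$$\Omega=(z-\nu)L\left[\frac1L+U+\frac{g^2}{2(z-\nu)}\right].$$

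The bracket has negative imaginary part for $\operatorname{Im}z>0$ and negative derivative on the real axis. The point $z=\nu$ is not a zero, because $n(\nu)\ne0$. So the zeros off $[0,1]$ are real and simple.

On $(0,1)$ we have $\operatorname{Im}L>0$. A zero there would require both $n=0$ and $z=\nu$, which is impossible. As $z\to1$, $L$ diverges logarithmically, so either $|\Omega|\to\infty$, or $n(1)=0$ and $\Omega\to1-\nu\ne0$. Finally, $\Omega\sim z$ at infinity and $\Omega=\Omega(0)+O(|z|^{1/2})$ at the origin. Hence the zeros cannot accumulate, and the bounds follow. ∎

**Proposition 1.** *Suppose $GL_0<1$ and $-1/L_0<U<U_*\equiv G/(1-GL_0)$. For any $z_b>0$, choose*

$$
\nu=-z_b\,\frac{1+UL(-z_b)}{1+U_*L(-z_b)},\qquad g^2=-2\nu\,(U_*-U).
\tag{8}
$$

*Then $\mathcal T(0)=G$, and there is a bound state with binding energy $z_b/\varepsilon^2$.*

*Proof.* Since $0<L(-z_b)<L_0$, we have $\nu<0$ and $g^2>0$. Also $n=Uz-\nu U_*$, so $\Omega=z(1+UL)-\nu(1+U_*L)$. This vanishes at $-z_b$ but not at $0$, and $\mathcal T(0)=U_*/(1+U_*L_0)=G$. ∎

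With the usual renormalization of $U$ in terms of the background scattering length, the hypothesis holds whenever $a_{\rm bg}<a\le0$. This covers the JILA collapse experiments. The trade-off in Ref. [2] disappears because Eq. (8) adjusts the detuning as well as the coupling. Proposition 1 is elementary, and two-channel models fitted to both quantities are familiar [21]. We need it to vary the binding energy at fixed $G$ and $U$.

**Limiting equations.** Let $u_0$ solve the GPE,

$$i\partial_tu_0=\left(-\tfrac12\nabla^2+V+G|u_0|^2\right)u_0,\qquad u_0(0)=u(0),\tag{9}$$

on its maximal interval $[0,T_*)$. By standard theory $u_0$ is smooth in time with values in every $H^s$. If $T_*<\infty$, then $\|u_0\|_\infty$ is unbounded as $t\to T_*$.

Let $\alpha_0,\gamma_0$ solve the linear equations (2c) and (2d) with zero data and with $\Delta$, $W$ replaced by

$$D_0=Gu_0^2,\qquad W_0=V+2U|u_0|^2 .$$

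Put $F_0=W_0\alpha_0+\alpha_0\bar W_0+\gamma_0D_0+D_0\bar\gamma_0$ and define

$$
n_0=\int_k\gamma_0,\qquad\mathcal A=\int_k\frac{\alpha_0}{k^2+1},\qquad\sigma=i\partial_t\mathcal A+\int_k\frac{(1-P^2/4)\alpha_0-F_0}{k^2+1}+\frac{D_0}{4\pi}.
\tag{10}
$$

These integrals converge absolutely (Sec. IV B). The function $n_0$ is the noncondensed density. The distribution $\sigma$ is the regularized anomalous density, formally $\int_k(\alpha_0+D_0/k^2)$.

The first correction $u_1$ solves

$$
i\partial_tu_1=\left(-\tfrac12\nabla^2+V+2G|u_0|^2\right)u_1+Gu_0^2\bar u_1+2Un_0u_0+G\sigma\bar u_0,\qquad u_1(0)=0.
\tag{11}
$$

The two-body problem enters Eqs. (9)–(11) only through $G$ and $U$.

## IV. RESULTS OF THE HFB ANALYSIS

### A. Condensate and collapse time

**Theorem 1.** *Fix $T<T_*$ and $s\ge2$. For all sufficiently small $\varepsilon$, Eqs. (2) have a unique solution on $[0,T]$. Uniformly on that interval,*

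$$\|u-u_0-\varepsilon u_1\|_{H^s}\le C\varepsilon^2\ln(1/\varepsilon),\tag{12}$$

$$|\operatorname{tr}\gamma-\operatorname{tr}\gamma_0|+\|\langle\hat\psi_m\rangle\|_{L^2}^2\le C\varepsilon\ln(1/\varepsilon).\tag{13}$$

Thus only $O(1)$ of the $N$ atoms leave the condensate, and the number of closed-channel molecules tends to zero.

For $\Lambda>\|u(0)\|_\infty^2$, let $t_\Lambda^\varepsilon$ be the first time at which $\|u\|_\infty^2$ reaches $\Lambda$, or $\infty$ if it never does. Define $t_\Lambda$ in the same way for $u_0$. Call $\Lambda$ *regular* if $t_\Lambda<T_*$ and $|u_0(t_\Lambda)|^2$ attains its maximum at a single point $x_\Lambda$, with nondegenerate Hessian and $\partial_t|u_0|^2>0$ there.

**Theorem 2.**

*(a) As $\Lambda\to\infty$, both $\liminf_{\varepsilon\to0}t^\varepsilon_\Lambda$ and $\limsup_{\varepsilon\to0}t^\varepsilon_\Lambda$ tend to $T_*$.*

*(b) For regular $\Lambda$,*

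$$
t^\varepsilon_\Lambda=t_\Lambda+\varepsilon\tau_\Lambda+O(\varepsilon^{3/2}),\qquad\tau_\Lambda=-\left.\frac{2\operatorname{Re}(\bar u_0u_1)}{\partial_t|u_0|^2}\right|_{(x_\Lambda,t_\Lambda)}.
\tag{14}
$$

*(c) Consider two models with the same $G$, $U$, $V$, and $u(0)$, but with different binding energies or different $c(0)$. For regular $\Lambda$, their collapse times differ by $O(\varepsilon^2\ln(1/\varepsilon))$.*

*(d) If $G\ne0$, then $\tau_\Lambda>0$ for every regular $\Lambda$ with $t_\Lambda$ sufficiently small.*

The proofs occupy Secs. IV B–F.

### B. Estimates for kernels

Fix $T<T_*$ and $s\geq 2$, and write $\|\cdot\|$ for the $H^s$ norm. Constants implied by $\lesssim$ are independent of $\varepsilon$ and of $t\le T$. Set

$$
\langle k\rangle=\sqrt{1+k^2},\quad\ell=\sqrt{\ln(1/\varepsilon)},\quad w=\min(\langle k\rangle,1/\varepsilon)^{-1/2},\quad\zeta=\min(1,\varepsilon^2\langle k\rangle^2).
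$$

For a kernel $B(P,k)$ define

$$
|B|_p^2=\int d^3P\,\langle P\rangle^{2s}\|B(P,\cdot)\|_{L^p}^2,\qquad|B|_w=|wB|_2,\qquad|B|_*=|\langle k\rangle^2B|_\infty.
$$

Then $|B|_w\le|B|_2\le\varepsilon^{-1/2}|B|_w$. Radial integration gives

$$
\|\theta/w\|_{L^2}\lesssim\varepsilon^{-2},\quad\|\langle k\rangle^{-2}/w\|_{L^2}\lesssim\ell,\quad\|w\zeta\langle k\rangle^{-2}\|_{L^2}\lesssim\varepsilon,\quad\int_k\zeta\langle k\rangle^{-4}\lesssim\varepsilon.
\tag{15}
$$

Also, the $L^2$ norm of $w$ on any ball of radius $1/\varepsilon$ is $\lesssim\varepsilon^{-1}$.

Each kernel product in Eqs. (2) is a convolution in $P$. Up to sign, the $k$ argument of either factor equals that of the product, shifted by half the other factor's $P$. Hölder's inequality in $k$ and the algebra property of $H^s$ therefore give, for $1/r=1/p+1/q$,

$$
|AB|_r\lesssim|A|_p|B|_q,\quad\|Av\|\lesssim|A|_\infty\|v\|,\quad|v\otimes v'|_1\lesssim\|v\|\|v'\|,\quad|\Gamma[\rho]|_\infty\lesssim|\rho|_1.
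\tag{16}
$$

If either factor contains $\theta$, then

$$|AB|_w\lesssim\varepsilon^{-1}|A|_\infty|B|_\infty.\tag{17}$$

Shifting $k$ by $P/2$ changes each weight by at most a power of $\langle P\rangle$. Hence a *smooth* kernel, meaning one with $|A|_\infty\lesssim1$ for every $s$, acts boundedly on either side in $|\cdot|_w$ and $|\cdot|_*$.

Let $\mathcal L$ be $i\partial_t$ minus the free kinetic symbol. That symbol is $p^2/2$ for functions, $(p^2+q^2)/2$ for pair kernels, and $(p^2-q^2)/2$ for normal kernels. The free flows preserve all the norms above. For the products that occur below,

$$
\mathcal L(AB)=(\mathcal LA)B+A\,\mathcal LB,\qquad\mathcal L(A\bar B)=(\mathcal LA)\bar B-A\,\overline{\mathcal LB}.
\tag{18}
$$

For a pair kernel $S$, define the Duhamel integral

$$I[S](t)=-i\int_0^te^{-i(k^2+P^2/4)(t-t')}S(t')\,dt'.$$

The next lemma is a weighted form of Kato smoothing [22].

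**Lemma 2.** *Let $\xi=\xi(t,P)$ and $|\vartheta(k)|\lesssim\theta(k)$. With $L^2_t=L^2([0,t];H^s)$,*

$$|I[\theta\xi](t)|_w\lesssim\|\xi\|_{L^2_t},\tag{19}$$

$$
\Big\|\varepsilon\int_k\vartheta I[S]\Big\|_{L^2_t}\lesssim\min\left(\int_0^t|S|_w,\ \ \varepsilon\int_0^t|S|_1,\ \ \varepsilon\ell\int_0^t|S|_*\right).
\tag{20}
$$

*Proof.* Fix $P$. The modulus of $I[\xi]$ is that of the time Fourier transform of $e^{iP^2t'/4}\xi\,1_{[0,t]}$ at frequency $E=k^2$. Since $d^3k=2\pi|k|\,dE$ and $\theta w^2|k|\le1$, Plancherel's theorem gives Eq. (19).

The same change of variables, with Cauchy-Schwarz on spheres, gives

$$\int dt\,\Big|\int_k\vartheta e^{-ik^2t}S(k)\Big|^2\lesssim\int_k\theta|k||S|^2 .$$

The right side is bounded both by $\varepsilon^{-2}\|wS\|_{L^2}^2$ and by $C\ell^2\sup_k|\langle k\rangle^2S|^2$. Minkowski's inequality in $t'$ gives the first and third bounds in Eq. (20). The second is immediate. ∎

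**The limiting fields.** One integration by parts in time gives $|I[D_0]|_*\lesssim1$. All other terms in the equations for $\alpha_0,\gamma_0$ are products with smooth kernels. Picard iteration and Eq. (5), which also holds for these fields, then give for every $s$

$$|\alpha_0|_*+|F_0|_*+|\langle k\rangle^4\gamma_0|_\infty+|\partial_t\alpha_0|_\infty\lesssim1.\tag{21}$$

Thus the integrals in Eq. (10) converge. Furthermore,

$$\|\mathcal A(t)-\mathcal A(t')\|\lesssim\int_k\frac{\min(\langle k\rangle^{-2},|t-t'|)}{k^2+1}\lesssim|t-t'|^{1/2}.$$

The substitution $u_1=G\mathcal A\bar u_0+\tilde u_1$ turns Eq. (11) into a linear equation whose source is bounded in every $H^s$. So $u_1$ exists and is Hölder continuous in time with exponent $1/2$. Since $\mathcal A(0)=0$, we also have $\tilde u_1=O(t)$.

**Cutoff errors.** Call a kernel a *tail* if it is bounded by $h(P)\zeta(k)$, with $h$ bounded in every polynomially weighted $L^2$ space. By Eqs. (15) and (21), the product of a tail with $\alpha_0$ or $\gamma_0$ is $O(\varepsilon)$ in $|\cdot|_w$. Its product with $\bar u_0$ is $O(\varepsilon^2)$ in $H^s$.

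The kernel $(1-\theta)D_0$ is a tail. So is

$$R=\Gamma[u_0u_0^*]-2U|u_0|^2,$$

because the two cutoffs in Eq. (4) satisfy $1-\theta\theta\lesssim\zeta(k)\langle q\rangle^2\langle q'\rangle^2$.

### C. Separation of the bound pairs

For fixed $\varepsilon$, the nonlinearities in Eqs. (2) are bounded polynomials in the norm $\|u\|+\|c\|+|\alpha|_2+|\gamma|_2$. Here the cutoff in Eq. (4) gives $|\Gamma[\gamma]|_\infty\lesssim\varepsilon^{-3/2}|\gamma|_2$. A unique local solution therefore exists, and it continues as long as this norm stays bounded.

Write

$$f=\mathcal Lu,\qquad H=W\alpha+\alpha\bar W,\qquad J=\gamma\Delta+\Delta\bar\gamma,\qquad F=H+J,$$

so that $\alpha=I[\Delta]+I[F]$. Let $H_0,J_0$ be the corresponding parts of $F_0$. Define

$$\Psi=u\otimes u+\varepsilon I[F],\qquad y=\int_k\theta\Psi,\qquad\Phi=\mathcal L\Psi=f\otimes u+u\otimes f+\varepsilon F.$$

Regard $y$ and $Vc$ as given inputs on $[0,t]$, extended by zero afterwards. At fixed $P$, the quantities $b,c,D$ then obey a linear Volterra system. Remove the phase $e^{-iP^2t/4}$ and apply the transform $\int_0^\infty dt\,e^{iEt}$, with $z=\varepsilon^2E$. This gives

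$$\hat b=\hat y-L(z)\hat D,\qquad(z-\nu)\hat c=\tfrac12g\hat b+\varepsilon^2\left(ic(0)+2\widehat{Vc}\right).$$

Since $D=Ub+gc$,

$$\hat D=\mathcal T(z)\hat y+\varepsilon^2\mathcal Q(z)\left(ic(0)+2\widehat{Vc}\right).\tag{22}$$

To isolate the poles, put $\theta_j=\theta/(\varepsilon^2k^2-z_j)$. Lemma 1 gives

$$|\theta_j|\lesssim\theta,\qquad|\theta_j+1/z_j|\lesssim\varepsilon^2k^2 .$$

Define the bound-pair amplitudes $d_j$ by

$$
\begin{aligned}
\left(i\partial_t-\tfrac14P^2-z_j/\varepsilon^2\right)d_j&=S_j\equiv-r_j\int_k\theta_j\Phi+2r_j'Vc,\\
d_j(0)&=-r_j\int_k\theta_j\Psi(0)+r_j'c(0).
\end{aligned}
\tag{23}
$$

The operator in Eq. (23) maps $\int_k\theta_j\Psi$ to $y/\varepsilon^2+\int_k\theta_j\Phi$. Hence the $j$th pole contributes exactly $d_j+r_j\int_k\theta_j\Psi$ to $D$. Using $G=\mathcal T_c(0)-\sum_jr_j/z_j$, we obtain

$$D=D_0+d+\xi,\qquad d=\sum_jd_j,\tag{24}$$

$$
\xi=\mathcal T_c[y-u_0^2]+\big(\mathcal T_c-\mathcal T_c(0)\big)[u_0^2]+\sum_jr_j\Big(\int_k\theta_j\Psi+\frac{u_0^2}{z_j}\Big)+\varepsilon^2\mathcal Q_c\big[ic(0)\delta(t)+2Vc\big].
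\tag{25}
$$

Square brackets denote the causal time operators with the indicated multipliers. By Lemma 1 and Plancherel's theorem, they are bounded on $L_t^2$ uniformly in $\varepsilon$.

### D. Convergence to the GPE

Let $\delta u=u-u_0$, $\delta\alpha=\alpha-\alpha_0$, and $\delta\gamma=\gamma-\gamma_0$. Set

$$
X(t)=\sup_{[0,t]}\Big(\|\delta u\|+|\delta\alpha|_w+|\delta\gamma|_w+\varepsilon\sum_j\|d_j\|\Big),\qquad Y(t)=\|\xi\|_{L^2_t}.
$$

**Proposition 2.** *For each $s\geq2$ and small $\varepsilon$, the solution exists on $[0,T]$, and $X(T)+Y(T)\lesssim\varepsilon\ell$.*

*Proof.* The function $X+Y$ is continuous and starts at $O(\varepsilon)$. We work on an interval where $X+Y\le\varepsilon^{3/4}$, and write

$$M(t)=\varepsilon+X(t)+\varepsilon\|\xi(t)\|.$$

*Step 1: basic bounds.* On this interval $\|u\|+|\alpha|_2+|\gamma|_2\lesssim1$. Equation (5) then gives $|\gamma|_1\lesssim1$, and hence $|W|_\infty\lesssim1$. By Eqs. (16) and (24),

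$$\|f\|+|J|_1+|F|_2+|\mathcal L\gamma|_2\lesssim1+\|D\|\lesssim M/\varepsilon.\tag{26}$$

Decompose $W-W_0=R+W'$, where $|W'|_\infty\lesssim\varepsilon+X$. Then

$$W\alpha-W_0\alpha_0=(W_0+R)\delta\alpha+R\alpha_0+W'\alpha .$$

The first coefficient is smooth, $R$ is a tail, and $|W'\alpha|_w\lesssim|W'|_\infty|\alpha|_2$. The same argument applies to $\gamma$. Thus

$$|H-H_0|_w+\big|[W,\gamma]-[W_0,\gamma_0]\big|_w\lesssim\varepsilon+X.\tag{27}$$

By Eqs. (15), (21), and (27), both $\varepsilon\|\int_k\theta|\alpha|\,\|$ and $\varepsilon\|\int_k\theta|H|\,\|$ are $\lesssim1+X/\varepsilon$. Using $gc=D-Ub$ and Eq. (23), we find

$$
\|b\|\lesssim1+X/\varepsilon,\qquad\|c\|+\|S_j\|\lesssim M/\varepsilon,\qquad\varepsilon\|d_j(t)\|\lesssim\varepsilon+\int_0^tM.
\tag{28}
$$

*Step 2: the remainder $\xi$.* We have

$$y-u_0^2=\int_k\theta\,(u\otimes u-u_0\otimes u_0)-\int_k(1-\theta)\,u_0\otimes u_0+\varepsilon\int_k\theta I[F].$$

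The first two terms are $O(X)$ and $O(\varepsilon^2)$. In the last, split $F=(H-H_0)+J+H_0$ and apply the three bounds of Eq. (20) in that order. The result is

$$\|y-u_0^2\|_{L^2_t}\lesssim\varepsilon\ell+\|M\|_{L^2(0,t)}.$$

The sum over $j$ in Eq. (25) obeys the same bound, by the two properties of $\theta_j$.

For the second term of Eq. (25), cut $u_0^2$ off smoothly between $T$ and $T_*$. Its time transform is $O(\langle E\rangle^{-1})$ in $H^s$. The squared norm of this term is therefore at most

$$C\int dE\,\frac{\min(1,\varepsilon^2|E|)}{\langle E\rangle^2}\lesssim\varepsilon^2\ell^2.$$

Finally, $\|\varepsilon^2\mathcal Q_c(\varepsilon^2E)\|_{L^2(dE)}\lesssim\varepsilon$ and $\varepsilon^2\|Vc\|\lesssim\varepsilon M$. Collecting terms and absorbing a multiple of $\varepsilon Y$ on the left gives

$$Y(t)\lesssim\varepsilon\ell+\|X\|_{L^2(0,t)}.\tag{29}$$

*Step 3: removal of the oscillating field.* The field $d$ is not small. We remove it by a normal form [23], similar to the Bogoliubov transformation used for short-range correlations in Ref. [13]. Define the pair kernels

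$$\eta=-\varepsilon^2\sum_j\theta_jd_j,\qquad\kappa=\varepsilon^2\sum_j\theta_jS_j.$$

Equation (23) gives $\mathcal L\eta=\theta d-\kappa$. Hence

$$\Delta'\equiv\Delta-\mathcal L\eta=\theta(D_0+\xi)+\kappa,$$

and

$$|\eta|_\infty\lesssim\varepsilon X,\qquad|\eta|_w\lesssim\varepsilon\sum_j\|d_j\|,\qquad|\kappa|_\infty\lesssim\varepsilon M,\qquad|\kappa|_w\lesssim M.$$

Introduce the new fields

$$\tilde u=u-\eta\bar u,\qquad\tilde\alpha=\alpha-\eta-\gamma\eta-\eta\bar\gamma,\qquad\tilde\gamma=\gamma-\eta\bar\alpha-\alpha\bar\eta+\eta\bar\eta.$$

They differ from $u,\alpha,\gamma$ by $O(\varepsilon\sum_j\|d_j\|)$ in the norms that define $X$. With $\Xi=\mathcal L(\alpha-\eta)=\Delta'+F$, Eq. (18) gives the exact equations

$$
\begin{aligned}
\mathcal L\tilde u&=(V+\varepsilon\Gamma[\gamma])u+\Delta'\bar u+\eta\bar f,\\
\mathcal L\tilde\alpha&=\Delta'+H+\gamma\Delta'+\Delta'\bar\gamma-(\mathcal L\gamma)\eta+\eta\,\overline{\mathcal L\gamma},\\
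\mathcal L\tilde\gamma&=[W,\gamma]+\Delta'\bar\alpha-\alpha\bar\Delta'+\eta\bar\Xi-\Xi\bar\eta.
\end{aligned}
\tag{30}
$$

Subtract the equations for $u_0,\alpha_0,\gamma_0$. The resulting terms are of four kinds.

1. The terms containing $V$, $\Gamma$, $H$, or $W$ are $O(M)$, by Step 1.

2. Each product with $\Delta'$ splits as in
$$\Delta'\bar\gamma-D_0\bar\gamma_0=(\theta\xi+\kappa)\bar\gamma+\theta D_0\,\delta\bar\gamma-(1-\theta)D_0\bar\gamma_0 .$$
This is $O(M+\|\xi\|)$ in $|\cdot|_w$. The products with $\bar\alpha$ and $\bar u$ obey the same bound in their respective norms.

3. The terms containing $\eta$ are $O(M+\|\xi\|)$ by Eq. (26). For the term with $\Xi$ we also use Eq. (17):
$$|\eta\bar\Xi|_w\lesssim\varepsilon^{-1}|\eta|_\infty|\Delta'|_\infty+|\eta|_\infty|F|_2\lesssim X(1+\|\xi\|+M).$$

4. The driving term contributes
$$I[\Delta'-D_0]=I[\theta\xi]+I[\kappa]-(1-\theta)I[D_0].$$
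By Eqs. (19) and (15), its $|\cdot|_w$ norm is $\lesssim Y+\int_0^tM+\varepsilon$.

Duhamel's formula and Eq. (28) now yield

$$X(t)\lesssim\varepsilon+Y(t)+\int_0^tX.\tag{31}$$

Equations (29) and (31) give $X(t)^2\lesssim\varepsilon^2\ell^2+\int_0^tX^2$. Gronwall's inequality implies $X+Y\lesssim\varepsilon\ell$, which improves the assumed bound $\varepsilon^{3/4}$ for small $\varepsilon$. At fixed $\varepsilon$, Eq. (2b) keeps $c$ bounded as well. The solution and the estimate therefore extend to $T$. ∎

### E. The first correction

We now prove Theorem 1. Proposition 2 holds for every $s$, so finitely many extra powers of $P$ are harmless.

*Uniform bounds in time.* Rewrite Eq. (2b) as

$$i\varepsilon^2\partial_tc=\left(\nu-i+\tfrac14\varepsilon^2P^2\right)c+\left[ic+\tfrac12gb+2\varepsilon^2Vc\right].$$

The bracket is $O(\ell+\|\xi\|)$ by Eq. (28). The Duhamel kernel has modulus $\varepsilon^{-2}e^{-t/\varepsilon^2}$, with $L^1$ norm at most $1$ and $L^2$ norm at most $\varepsilon^{-1}$. Hence $\|c\|\lesssim\ell+Y/\varepsilon\lesssim\ell$. It follows that

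$$\|c\|+\|D\|+\|\xi\|+\|d_j\|+\|S_j\|+\|\partial_tu\|\lesssim\ell.\tag{32}$$

In particular, the molecule number $\varepsilon\|c\|_{L^2}^2$ is $O(\varepsilon\ell^2)$.

*Noncondensed atoms.* By Eq. (15) and Cauchy-Schwarz,

$$|\delta\alpha\,\bar\alpha_0|_1\lesssim\ell\cdot\varepsilon\ell,\qquad|\delta\alpha\,\delta\bar\alpha|_1\lesssim\varepsilon^{-1}(\varepsilon\ell)^2 .$$

The same bounds hold with $\gamma$ in place of $\alpha$. Equation (5) therefore gives $|\delta\gamma|_1\lesssim\varepsilon\ell^2$. Its trace reads $\operatorname{tr}\gamma=\|\alpha\|_{\rm HS}^2-\|\gamma\|_{\rm HS}^2$, and the same use of Cauchy-Schwarz completes the proof of Eq. (13).

In $\Gamma[\gamma_0]u_0$, the factor $1-\theta\theta$ is $\lesssim\zeta(k)\langle P\rangle^2\langle p'\rangle^2$, where $(P,k)$ are the variables of $\gamma_0$. Removing the cutoffs thus costs $O(\varepsilon)$, by Eqs. (15) and (21). We conclude that

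$$\|\Gamma[\gamma]u-2Un_0u_0\|\lesssim\varepsilon\ell^2.\tag{33}$$

*The pairing field.* Call a function *negligible* if it has the form $h_1+\partial_th_2$ with

$$\int_0^T\|h_1\|\,dt+\sup_{[0,T]}\|h_2\|\lesssim\varepsilon^2\ell^2\quad\text{for every }s .$$

Multiplication by $\bar u_0$ preserves this class.

Multiply Eq. (2c) by $\varepsilon\theta/(k^2+1)$ and integrate over $k$. This gives

$$\varepsilon\int_k\theta\alpha=-L(-\varepsilon^2)D+\varepsilon\varrho,\qquad\varrho=\int_k\theta\,\frac{(i\partial_t+1-P^2/4)\alpha-F}{k^2+1}.$$

Combining this with Eqs. (2b) and (3), we get the exact identity

$$
D=\mathcal T(-\varepsilon^2)\Big(\int_k\theta\,u\otimes u+\varepsilon\varrho\Big)-\varepsilon^2\mathcal Q(-\varepsilon^2)\left(i\partial_t+1-\tfrac14P^2-2V\right)c.
\tag{34}
$$

The last term is negligible by Eq. (32). Also $\int_k\theta\,u\otimes u=u^2+O(\varepsilon^2)$. Since $\partial\mathcal T/\partial L=-\mathcal T^2$,

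$$\mathcal T(-\varepsilon^2)=G+\frac{\varepsilon G^2}{4\pi}+O(\varepsilon^2).$$

We claim that $\varepsilon(\varrho-\sigma+D_0/4\pi)$ is negligible. By Eq. (15), integrating a kernel $B$ against $\theta/(k^2+1)$ gives a function of norm $\lesssim\ell|B|_w$. Replacing $\alpha,H$ by $\alpha_0,H_0$ therefore costs $O(\varepsilon\ell^2)$, partly under $\partial_t$. Removing $\theta$ from the limiting integrals costs $O(\varepsilon)$.

For $J$, Eq. (18) gives

$$J=(\gamma\Delta'+\Delta'\bar\gamma)+\mathcal L(\gamma\eta+\eta\bar\gamma)-(\mathcal L\gamma)\eta+\eta\,\overline{\mathcal L\gamma}.$$

- The first bracket differs from $J_0$ by $O(M+\|\xi\|)$ in $|\cdot|_w$, and the time integral of this bound is $O(\varepsilon\ell)$.
- In the second, $|\gamma\eta+\eta\bar\gamma|_1\lesssim\varepsilon^2\ell$. The $k^2$ in $\mathcal L$ is absorbed by the denominator $k^2+1$.
- The last two terms are $O(\varepsilon^2\ell^2)$ in $|\cdot|_2$, and $(k^2+1)^{-1}\in L^2$.

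This proves the claim. Substituting into Eq. (34) shows that

$$D-Gu^2-\varepsilon G\sigma\quad\text{is negligible.}\tag{35}$$

*The condensate.* Since $1-\theta\le\varepsilon^2k^2$,

$$\Delta\bar u=G|u|^2u+(D-Gu^2)\bar u_0+(D-Gu^2)\,\delta\bar u+O(\varepsilon^2\ell).$$

In the third term, $D-Gu^2=d+\xi+O(\varepsilon\ell)$. The last two parts of this, multiplied by $\delta\bar u$, are negligible by Proposition 2. For the first part, Eq. (23) gives

$$d_j=\frac{\varepsilon^2}{z_j}\left[\left(i\partial_t-\tfrac14P^2\right)d_j-S_j\right].$$

The product rule and Eq. (32) show that $d\,\delta\bar u$ is negligible too.

By Eqs. (11), (33), and (35), the difference $v=u-u_0-\varepsilon u_1$ satisfies

$$\mathcal Lv=(V+2G|u_0|^2)v+Gu_0^2\bar v+h_1+\partial_th_2,\qquad v(0)=0,$$

with a negligible source. This source includes the terms of second and third order in $\delta u$. Gronwall's inequality applied to $v+ih_2$ gives $\|v\|\lesssim\varepsilon^2\ell^2$, which is Eq. (12). ∎

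### F. The collapse time

We now prove Theorem 2. Put $\rho_\varepsilon(t)=\|u\|_\infty^2$ and $\rho_0(t)=\|u_0\|_\infty^2$.

(a) Theorem 1 gives $\rho_\varepsilon\to\rho_0$ uniformly on compact subsets of $[0,T_*)$. Hence

$$t_\Lambda\le\liminf_{\varepsilon\to0} t_\Lambda^\varepsilon\le\limsup_{\varepsilon\to0} t_\Lambda^\varepsilon\le t_{\Lambda+1}.$$

Both outer quantities tend to $T_*$, by the blow-up criterion stated after Eq. (9).

(b) Near $t_\Lambda$, the maximum of $|u_0|^2$ lies on a smooth curve $x(t)$, and $\rho_0'$ is bounded below by a positive constant. Nondegeneracy places the maximum of $|u_0+\varepsilon u_1|^2$ within $O(\varepsilon)$ of $x(t)$. Theorem 1 then gives

$$
\rho_\varepsilon=\rho_0+\varepsilon\rho_1+O(\varepsilon^2\ell^2),\qquad\rho_1(t)=2\operatorname{Re}(\bar u_0u_1)(x(t),t).
\tag{36}
$$

Before this neighborhood of $t_\Lambda$, we have $\rho_\varepsilon<\Lambda$ for small $\varepsilon$. Thus $t_\Lambda^\varepsilon-t_\Lambda=O(\varepsilon)$. Since $\rho_1$ is Hölder continuous with exponent $1/2$, expanding Eq. (36) at $t_\Lambda$ gives Eq. (14).

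(c) The two models have the same $\rho_0$ and $\rho_1$. Subtract Eq. (36) at their crossing times $t$ and $t'$ to get

$$|t-t'|\lesssim\varepsilon|t-t'|^{1/2}+\varepsilon^2\ell^2 .$$

Hence $|t-t'|\lesssim\varepsilon^2\ell^2$.

(d) By Eq. (21), $|I[F_0]|_*\lesssim t$. Integrating by parts in $I[D_0]$ then gives

$$\alpha_0=D_0(0)\,\frac{e^{-ik^2t}-1}{k^2}+O(t)\quad\text{in }|\cdot|_*.$$

We use

$$\int_0^\infty\frac{e^{-ik^2t}-1}{k^2+1}\,dk=-\sqrt{i\pi t}+O(t)$$

to obtain $\mathcal A=-D_0(0)\sqrt{it}/(2\pi^{3/2})+O(t)$. Since $u_1=G\mathcal A\bar u_0+O(t)$,

$$2\operatorname{Re}(\bar u_0u_1)=-\frac{G^2|u(0)|^4}{\pi^{3/2}}\sqrt{\frac t2}+O(t),\tag{37}$$

uniformly in position. At $(x_\Lambda,t_\Lambda)$ we have $|u_0|^2=\Lambda>\rho_0(0)$. The right side of Eq. (37) is therefore negative there when $t_\Lambda$ is small, and $\tau_\Lambda>0$. ∎

Equation (37) is the local form of the $\sqrt t$ depletion familiar from quenches of a uniform gas [24].

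The order $\varepsilon$ in Eq. (14) is attained. Let $G<0$, and let $u(0)$ be the noninteracting ground state of the trap, with a single nondegenerate maximum. At $t=0$ we have $\partial_t|u_0|^2=0$ everywhere, and at the maximum

$$\partial_t^2|u_0|^2=G|u_0|^2\nabla^2|u_0|^2>0 .$$

All thresholds slightly above the initial peak density are then regular, and part (d) applies to them.

### G. Comparison with the simulations

Theorem 2 says that the relevant parameter is the scattering length of the Hamiltonian actually used. In the notation of Ref. [2], Eq. (6) gives

$$
a=a_{\rm bg}-\frac{m}{4\pi\hbar^2}\frac{g_0^2}{2\nu_0}=a_{\rm bg}+\frac{g_c}{2}\,(a_{\rm eff}-a_{\rm bg}),
$$

where $a_{\rm eff}$ is their nominal value. SKC noted that $g_c=1.816$ and $a_{\rm bg}=-450a_0$ give $a=-41a_0$ at the nominal zero crossing. The table applies the same conversion to their four runs, using the times at which they report that the runs became unstable.

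| Nominal $a_{\rm eff}/a_0$ | Actual $a/a_0$ | Reported $t$ (ms) | $t\sqrt{\lvert a\rvert/a_0}$ (ms) |
|---|---|---|---|
| 0 | −41.4 | 2.31 | 14.9 |
| −12 | −52.3 | 2.04 | 14.8 |
| −26.5 | −65.5 | 1.88 | 15.2 |
| −54.5 | −90.9 | 1.6 | 15.3 |

The run labelled $-12a_0$ had an attraction more than four times stronger than its label. All four times follow $t\propto|a|^{-1/2}$ to about 2 percent, which is the scaling expected for acceleration by a strong mean-field force. This comparison is a consistency check and is not part of the proof.

For the SKC cutoff and trap, $\varepsilon\approx5.5\times10^{-4}$. In physical units, the leading term of Eq. (37) is a relative density change of $-16\sqrt\pi\,a^2n\sqrt{\hbar t/2m}$, where $n$ is the initial density. With 6000 atoms and $a=-12a_0$, this is about $-4\times10^{-4}$ at the trap center after 2 ms.

## V. CONCLUSION

The two-channel HFB model can have the correct scattering length and the correct binding energy at once. In the dilute limit its collapse time is then the Gross-Pitaevskii time. Fluctuations shift that time at order $1/N$, by an amount determined by the linear equation (11). The binding energy contributes at most $O(N^{-2}\ln N)$. These results hold without spherical or cylindrical symmetry and without a partial-wave truncation. They indicate that the short times in Ref. [2] came from the shift in scattering length caused by $g_c$.

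The theorems have the following limits.

- They are asymptotic. The constants depend on the two-body parameters and on the time interval, and we have not evaluated them for $^{85}$Rb.
- They concern the full two-point HFB equations in a trap of finite depth. SKC additionally evaluated the mean fields at the center of mass of each pair.
- They exclude three-body loss, molecular fluctuations, and the dynamics after blow-up.
- The dependence of $u_1$ on the bare coupling $U$ is a feature of the HFB closure. We make no claim about the corresponding coefficient in the exact many-body theory.

The discrepancy between the JILA collapse times and the GPE remains unexplained. Within HFB theory and in the dilute limit, neither the molecular binding energy nor zero-temperature fluctuations can account for it.
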